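\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the multiplier theorem]
{A short proof of the sharp multiplier theorem for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zheng's H\"ormander type multiplier theorem for
$H=-\Delta+V$, both in its general form on $\R^n$ and for weighted $L^1$
potentials on the line. In the general theorem, an identity between spectral
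cut-offs replaces the maximal function argument. On the line, a uniform bound
for the Green function and finite speed of propagation replace the regularity
theory of the scattering data. The one dimensional result is obtained whenever
$\int(1+|x|)|V(x)|\,dx<\infty$, with or without a resonance at zero.
\end{abstract}

\maketitle

\section{Introduction}

Consider a selfadjoint Schr\"odinger operator $H=-\Delta+V$ in $L^2(\R^n)$,
whose potential is real but may change sign. For a bounded Borel function
$\mu$, the spectral theorem defines $\mu(H)$ on $L^2$, and one asks how much
smoothness of $\mu$ makes it bounded on $L^p$. The purpose of this paper is to
simplify the proof of the answer given by Zheng \cite{Z}.

Fix an even $\Phi\in C_0^\infty(\R)$, supported in $[-1,1]$, with
$0\le\Phi\le1$ and $\Phi=1$ on $[-\frac12,\frac12]$. Then
$\varphi(\lambda)=\Phi(\lambda)-\Phi(2\lambda)$ is supported in
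$\{\frac14\le|\lambda|\le1\}$. For $\mu$ continuous on $\R\setminus\{0\}$ put
\[
\|\mu\|_{*}=\sup_{t>0}\|\varphi\,\mu(t\,\cdot)\|_{W^s_2(\R)} .
\]
This is the norm of $W^s_{2,sloc}$ in \cite{Z}. For $s>\frac12$ it controls
$\sup_{\lambda\ne0}|\mu(\lambda)|$, by Sobolev embedding.

When $V=0$, the sufficiency of $\|\mu\|_*<\infty$ for some $s>n/2$ goes back
to H\"ormander \cite{Ho}. Hebisch \cite{He} treated $V\ge0$, with
$s>(n+1)/2$, by means of the heat kernel; see \cite{DM,DOS} for the
development of that method. To allow negative potentials, Zheng replaced heat
kernel bounds by the following hypothesis. Here $\lambda_m=2^{-m/2}$ for
$m\in\Z$, and $T(x,y)$ denotes the kernel of an operator $T$.

\begin{assumption}\label{A}
\textup{(a)} (Weighted $L^2$ estimate) For some $s>n/2$, all $m$, and all
$\phi\in W^s_2$ supported in $\{\frac14\le|\lambda|\le1\}$,
\[
\sup_y\big\||x-y|^s\phi(\lambda_m^2H)(x,y)\big\|_{L^2_x}
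\le C\lambda_m^{s-n/2}\|\phi\|_{W^s_2}.
\]
\textup{(b)} (Weighted $L^\infty$ estimate) For some finite measure $\zeta$,
some $0<\epsilon\le1$, all $m,x,y$, and all $\phi\in W^{n+\epsilon}_2$
supported in $[-1,1]$,
\[
|\phi(\lambda_m^2H)(x,y)|\le C\big(\|\phi\|_{W^{n+\epsilon}_2}\big)\,
\lambda_m^{-n}\int_{\R^n}(1+\lambda_m^{-1}|x-y-u|)^{-n-\epsilon}\,d\zeta(u).
\]
\end{assumption}

\begin{theorem}\label{T1}
Let $H$ be a selfadjoint operator in $L^2(\R^n)$ for which
Assumption~\ref{A} holds with exponent $s>n/2$, and let $\|\mu\|_*<\infty$.
Then $\mu(H)$ is bounded on $L^p(\R^n)$ for $1<p<\infty$, and
\begin{equation}\label{weak}
\|\mu(H)\|_{L^1\to L^{1,\infty}}\le C\|\mu\|_* .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $H=-d^2/dx^2+V$, with $V$ real and $\int_\R(1+|x|)|V|\,dx<\infty$. If
$s>\frac12$ and $\|\mu\|_*<\infty$, then $\mu(H)$ is bounded on $L^p(\R)$ for
$1<p<\infty$, and \eqref{weak} holds with $C=C(s,V)$.
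\end{theorem}

Theorem~\ref{T1} is \cite[Theorem~1.2]{Z}. Theorem~\ref{T2} contains
\cite[Theorem~1.4]{Z}, which assumes in addition that zero is not a resonance
or that $\int x^2|V|\,dx<\infty$. Under that additional assumption the $L^p$
bounds also follow from the boundedness of the wave operators \cite{DF}. For
dispersive estimates, the same assumption was removed in \cite{EKMT} by a
finer study of the scattering matrix.

\subsection{The method and its sources}
Both theorems will follow from one weak type criterion, Lemma~\ref{CZ}. It
belongs to the scheme of \cite{He,DM}, in which each bad function of a
Calder\'on--Zygmund decomposition is split into a high and a low energy part.
Our treatment of the high energy part in Theorem~\ref{T1} is the standard one,
as in \cite{Z}. The low energy part is estimated in \cite{DM,Z}, and in the
recent paper \cite{HO}, by duality and the Hardy--Littlewood maximal theorem.
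We expand its square instead, a device familiar from the work of Fefferman
\cite{F} and Christ \cite{C}. The product of two of our cut-offs equals the
coarser one, so the expansion collapses to a single sum.

Most of \cite{Z} is spent on the kernel estimates in one dimension. That
argument uses the Marchenko equations, Wiener's lemma, series for the
transmission and reflection coefficients, and energy derivatives of the Jost
functions. It separates resonant from nonresonant potentials, and it splits
into cases according to the signs of $x$ and $y$. We deduce the estimates from
the single bound $|G_k(x,y)|\le C/k$ for the Green function, together with
finite speed of propagation.

For nonnegative operators, the use of finite speed comes from Cheeger, Gromov
and Taylor \cite{CGT}, and its combination with bounds for the spectral
measure is developed in \cite{GHS,COSY}. Remling \cite{R} applied finite speed
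to kernel estimates for Schr\"odinger operators. In three dimensions, Beceanu
and Goldberg \cite{BG} used the fact that, outside the light cone, the
continuous part of the wave propagator is determined by the bound states.
Lemma~\ref{cone} is a version of this observation.

Section~\ref{S2} contains the criterion and the proof of Theorem~\ref{T1}.
Section~\ref{S3} establishes two kernel bounds on the line, and
Section~\ref{S4} derives Theorem~\ref{T2} from them. No result of \cite{Z} is
used. Throughout we write $\mu_m=\varphi\,\mu(2^m\cdot)$, so that
$\|\mu_m\|_{W^s_2}\le\|\mu\|_*$ and
\begin{equation}\label{dyadic}
\mu(\lambda)\big(1-\Phi(4^{-j}\lambda)\big)=\sum_{m>2j}\mu_m(2^{-m}\lambda),
\qquad j\in\Z .
\end{equation}
The series telescopes, and its partial sums are bounded by $C\|\mu\|_*$.

\section{The weak-$(1,1)$ estimate}\label{S2}

Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$, and let $3Q$ be
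the concentric triple of a cube $Q$.

\begin{lemma}\label{CZ}
Let $P_j$, $j\in\Z$, be selfadjoint integral operators on $L^2(\R^n)$ with
\begin{equation}\label{nest}
0\le P_j\le I,\qquad P_jP_i=P_j\quad\text{for } i>j .
\end{equation}
Let $T$ be a linear operator with $\|T\|_{L^2\to L^2}\le A$. Suppose that for
all $j$
\begin{gather}
\int_{\R^n\setminus3Q}|T(I-P_j)h|\,dx\le A\|h\|_1,
\qquad Q\in\D_j,\ h\in L^2(Q),\label{high}\\
\sum_{Q\in\D_j}|Q|\sup_{y\in Q}|P_j(x,y)|\le B,\qquad x\in\R^n .\label{low}
\end{gather}
Then $\|T\|_{L^1\to L^{1,\infty}}\le C_n(1+B)A$.
\end{lemma}

\subsection{Proof of Lemma \ref{CZ}}
We may take $A=1$. Let $f\in L^1\cap L^2$ and $\alpha>0$. Select the maximal
dyadic cubes on which the mean of $|f|$ exceeds $\alpha$. They are disjoint,
their total measure is at most $\|f\|_1/\alpha$, and the mean of $|f|$ on each
is at most $2^n\alpha$. Let $b_j$ be the restriction of $f$ to the selected
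cubes of side $2^{-j}$. Then $f=g+\sum_jb_j$ in $L^2$, where
$|g|\le\min(\alpha,|f|)$ a.e., so that $\|g\|_2^2\le\alpha\|f\|_1$.

\smallskip\noindent\textbf{a. Low energy part.}
Let $J\subset\Z$ be finite, and put $h_j=b_j+2\sum_{i\in J,\,i>j}b_i$. A cube
$Q\in\D_j$ contains every selected cube of side at most $2^{-j}$ that meets
it. Hence $\int_Q|h_j|\le2^{n+1}\alpha|Q|$, and \eqref{low} gives
$\|P_jh_j\|_\infty\le2^{n+1}B\alpha$.

By \eqref{nest}, $\|P_jb_j\|_2^2\le\la P_jb_j,b_j\ra$, and
$\la P_ib_i,P_jb_j\ra=\la P_jb_i,b_j\ra$ for $i>j$. Therefore
\begin{equation}\label{square}
\Big\|\sum_{j\in J}P_jb_j\Big\|_2^2\le\sum_{j\in J}\re\la P_jh_j,b_j\ra
\le2^{n+1}B\alpha\sum_{j\in J}\|b_j\|_1 .
\end{equation}
Thus $\tilde g=g+\sum_jP_jb_j$ converges in $L^2$, and
$\|\tilde g\|_2^2\le C_n(1+B)\alpha\|f\|_1$.

\smallskip\noindent\textbf{b. High energy part.}
We have $T(f-\tilde g)=\sum_jT(I-P_j)b_j$ in $L^2$. Let $\Omega$ be the union
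of the triples of the selected cubes. Applying \eqref{high} on each selected
cube and adding, we get $\int_{\R^n\setminus\Omega}|T(f-\tilde g)|\le\|f\|_1$.
Chebyshev's inequality now gives
\[
|\{|Tf|>\alpha\}|\le|\Omega|+\frac{4\|\tilde g\|_2^2}{\alpha^2}
+\frac{2\|f\|_1}{\alpha}\le C_n(1+B)\frac{\|f\|_1}{\alpha}.
\]
The operator and the bound extend to $L^1$ by density. \qed

\subsection{Proof of Theorem \ref{T1}}
Take $T=\mu(H)$ and $P_j=\Phi(4^{-j}H)$. For $i>j$ we have
$\Phi(4^{-i}\cdot)=1$ on the support of $\Phi(4^{-j}\cdot)$, so \eqref{nest}
holds. Assumption~\ref{A}(b), with $\phi=\Phi$ and $m=2j$, gives \eqref{low},
because
\[
\sum_{Q\in\D_j}\sup_{y\in Q}(1+2^j|x-u-y|)^{-n-\epsilon}\le C_{n,\epsilon}
\qquad\text{for all }x,u,j .
\]
It also gives $\|P_j\|_{L^1\to L^\infty}\le C2^{jn}$. As $j\to-\infty$, the
operators $P_j$ tend strongly to the projection onto $\ker H$, which must
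therefore vanish. So the value $\mu(0)$ plays no role, and
$\|T\|_{L^2\to L^2}\le C\|\mu\|_*$.

By the Cauchy--Schwarz inequality and Assumption~\ref{A}(a),
\[
\int_{|x-y|\ge2^{-j}}|\mu_m(2^{-m}H)(x,y)|\,dx
\le C\,2^{(j-m/2)(s-n/2)}\|\mu\|_* .
\]
Summing over $m>2j$ and using \eqref{dyadic}, we obtain \eqref{high} with
$A=C\|\mu\|_*$. Lemma~\ref{CZ} yields \eqref{weak}. Marcinkiewicz
interpolation gives the $L^p$ bounds for $1<p\le2$, and
$\mu(H)^*=\bar\mu(H)$ gives them for $2<p<\infty$. \qed

\begin{remark}
Assumption~\ref{A}(b) was needed only for $\phi=\Phi$. The proof is unchanged
if the measure $\zeta$ depends on the scale $m$, provided that its mass stays
bounded.
\end{remark}

\section{Kernel estimates in one dimension}\label{S3}

From now on $V$ is as in Theorem~\ref{T2}, $H$ has form domain $W^1_2(\R)$,
and constants may depend on $V$. We use the following classical facts, which
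hold for all such $V$; see \cite[\S2]{DT}. Write $[u,v]=uv'-u'v$.

\begin{itemize}
\item[(i)] For $\im k\ge0$, $k\ne0$, the equation $-f''+Vf=k^2f$ has Jost
solutions $f_\pm(x,k)$, with $e^{\mp ikx}f_\pm\to1$ and
$e^{\mp ikx}f'_\pm\to\pm ik$ as $x\to\pm\infty$. They and their
$x$-derivatives are continuous in $(x,k)$, and
\begin{equation}\label{volterra}
f_\pm(x,k)=e^{\pm ikx}
+\int_x^{\pm\infty}\frac{\sin k(t-x)}{k}\,V(t)f_\pm(t,k)\,dt .
\end{equation}
\item[(ii)] If $\im k>0$ and $k^2$ is not an eigenvalue, then $(H-k^2)^{-1}$
has the symmetric kernel
\begin{equation}\label{green}
G_k(x,y)=\frac{f_+(x,k)f_-(y,k)}{[f_+,f_-]},\qquad x\ge y .
\end{equation}
\item[(iii)] Zero is not an eigenvalue, and the negative spectrum consists of
finitely many simple eigenvalues $-\kappa_\nu^2$, $\kappa_\nu>0$. The real
normalized eigenfunction $\psi_\nu$ is a multiple of each of
$f_\pm(\cdot,i\kappa_\nu)$, so $|\psi_\nu(x)|\le Ce^{-\kappa_\nu|x|}$.
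\end{itemize}

Let $\Pi$ be the spectral projection of $H$ for $(0,\infty)$. For an even
bounded Borel function $F$ on $\R$, put $T_F=F(\sqrt H)\Pi$.

\subsection{The Green function}

\begin{lemma}\label{density}
If $F$ is even, bounded and integrable, then $T_F$ has a continuous kernel,
and for $h\in L^1\cap L^2$
\[
|T_F(x,y)|\le C\|F\|_1,\qquad \|T_Fh\|_2\le C\|F\|_2\|h\|_1 .
\]
\end{lemma}

\begin{proof}
Let $k>0$ and $M=\exp\int|t||V(t)|\,dt$. If $\pm x\ge0$, the factor
$k^{-1}\sin k(t-x)$ in \eqref{volterra} is at most $|t|$ in modulus.
Gronwall's inequality gives
\begin{equation}\label{half}
|f_\pm(x,k)|\le M\qquad\text{for }\pm x\ge0 .
\end{equation}
Since $[f_\pm,\bar f_\pm]=\mp2ik\ne0$, we can write $f_-=a\bar f_++bf_+$.
Taking Wronskians and then solving for $f_+$, we find the usual scattering
relations
\[
[f_+,f_-]=-2ika,\qquad|a|^2-|b|^2=1,\qquad f_+=a\bar f_--\bar bf_- .
\]
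Thus \eqref{half} implies $|f_\pm|\le2|a|M$ on the whole line. If $x\ge y$,
then $x\ge0$ or $y\le0$, so \eqref{half} applies to at least one factor in the
numerator of \eqref{green}. The number $|a|$ cancels, and
\[
|G_k(x,y)|\le M^2/k\qquad\text{for all }x,y\in\R,\ k>0 .
\]
As $[f_+,f_-]\ne0$ for $k>0$, the kernel $G_k$ is continuous up to this
half-axis. Stone's formula, with $\lambda=k^2$, therefore reads
\[
T_F(x,y)=\frac2\pi\int_0^\infty F(k)\,k\im G_k(x,y)\,dk .
\]
This proves the continuity and the first bound. The second follows from the
first, since $\|T_Fh\|_2^2=\la T_{|F|^2}h,h\ra$.
\end{proof}

\subsection{Finite speed of propagation}
Let $\hat F(t)=\int F(k)e^{-ikt}\,dk$. Fix an even Schwartz function $\eta$
with $\hat\eta\in C_0^\infty(-\frac12,\frac12)$ and $\hat\eta=1$ near $0$. It
is entire, and two integrations by parts show that
\begin{equation}\label{PW}
|\eta(z)|\le C(1+|z|)^{-2}e^{|\im z|/2}.
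\end{equation}
For $d>0$ put $F_d(z)=d\int F(k)\,\eta(d(z-k))\,dk$. On the real line this
function has Fourier transform $\hat F(t)\hat\eta(t/d)$.

\begin{lemma}\label{cone}
There is $\gamma>0$ such that for all even, bounded and integrable $F$ and all
$d>0$,
\[
|T_{F_d}(x,y)|\le Ce^{-\gamma d}\|F\|_\infty\qquad\text{if }|x-y|\ge d .
\]
\end{lemma}

\begin{proof}
We first check that waves travel with speed at most one. The function
$\cos(t\sqrt\lambda)$ is entire in $\lambda$ and $H$ is bounded below, so
$\cos(t\sqrt H)$ is a bounded operator. For $h\in C_0^\infty$, the function
$u(t)=\cos(t\sqrt H)h$ is continuous in $t$ with values in the form domain
$W^1_2\subset L^\infty$. It solves $u_{tt}-u_{xx}=-Vu$ with data $(h,0)$. By
d'Alembert's formula, for $t\ge0$,
\[
u(t,x)=\frac{h(x+t)+h(x-t)}2
-\frac12\int_0^t\!\int_{|y-x|\le t-\sigma}V(y)u(\sigma,y)\,dy\,d\sigma .
\]
Suppose that $h=0$ on $[x_0-\tau,x_0+\tau]$. Then
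$\omega(t)=\sup_{|x-x_0|\le\tau-t}|u(t,x)|$ satisfies
$\omega(t)\le\frac12\|V\|_1\int_0^t\omega$ on $[0,\tau]$. Hence $\omega=0$,
and in particular $u(\tau,x_0)=0$. So the distribution kernel of
$\cos(t\sqrt H)$ is supported in $|x-y|\le|t|$.

By Fourier inversion, the spectral theorem and (iii),
\[
\frac1{2\pi}\int_{-d/2}^{d/2}\hat F(t)\hat\eta(t/d)\cos(t\sqrt H)\,dt
=T_{F_d}+\sum_\nu F_d(i\kappa_\nu)\la\,\cdot\,,\psi_\nu\ra\psi_\nu .
\]
The kernel of the left side vanishes for $|x-y|>d/2$, and that of the right
side is continuous. For $|x-y|\ge d$ it follows that
\[
T_{F_d}(x,y)=-\sum_\nu F_d(i\kappa_\nu)\psi_\nu(x)\psi_\nu(y).
\]
Here $|\psi_\nu(x)\psi_\nu(y)|\le Ce^{-\kappa_\nu d}$ by (iii), while
$|F_d(i\kappa_\nu)|\le Ce^{\kappa_\nu d/2}\|F\|_\infty$ by \eqref{PW}. Take
$\gamma=\frac12\min_\nu\kappa_\nu$, or $\gamma=1$ if there are no eigenvalues.
\end{proof}

\section{The $L^\infty$ and $L^2$ estimates: Proof of Theorem \ref{T2}}
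\label{S4}

Normalize $\|\mu\|_*=1$. By (iii), the operator
$\mu(H)(I-\Pi)=\sum_\nu\mu(-\kappa_\nu^2)\la\,\cdot\,,\psi_\nu\ra\psi_\nu$ has
norm at most $C$ on $L^1$. We apply Lemma~\ref{CZ} to
\[
T=\mu(H)\Pi,\qquad P_j=\Phi(4^{-j}H)\Pi .
\]
Clearly $\|T\|_{L^2\to L^2}\le C$ and \eqref{nest} holds. Fix $j$ and let
$r=2^j$. Both remaining conditions are checked by writing $F=(F-F_d)+F_d$ at
distance $d$ from the diagonal. Lemma~\ref{density} handles the first term
and Lemma~\ref{cone} the second.

\subsection{$L^\infty$ estimate: Low energy}
We have $P_j=T_F$ with $F(k)=\Phi(k^2/r^2)$, and $\|F\|_1\le2r$. Since $\eta$
is even with integral $1$, Taylor's formula gives
\[
\|F-F_d\|_1\le Cd^{-2}\|F''\|_1\le Cr^{-1}d^{-2}.
\]
The two lemmas, with $d=|x-y|$, show that $|P_j(x,y)|\le Cw(|x-y|)$, where
\[
w(d)=\min\big(r,\ r^{-1}d^{-2}+e^{-\gamma d}\big),\qquad w(0)=r .
\]
The function $w$ is nonincreasing and $\int_0^\infty w\le2+\gamma^{-1}$. Hence
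\[
\sum_{Q\in\D_j}|Q|\sup_{y\in Q}w(|x-y|)
\le\frac1r\Big(3w(0)+2\sum_{l\ge1}w(l/r)\Big)\le3+2\int_0^\infty w\le C,
\]
which proves \eqref{low}.

\subsection{$L^2$ estimate: High energy}
Let $Q\in\D_j$ and $h\in L^2(Q)$. This time take
\[
F(k)=\sum_{2j<m\le N}\mu_m(2^{-m}k^2).
\]
This function is even and compactly supported, with $\|F\|_\infty\le C$. By
\eqref{dyadic}, $T_Fh\to T(I-P_j)h$ in $L^2$ as $N\to\infty$. It therefore
suffices to estimate $T_Fh$ uniformly in $N$.

The functions $k\mapsto\mu_m(k^2)$ are uniformly bounded in $W^s_2$, because
$k\mapsto k^2$ is a diffeomorphism near each of the intervals
$\pm[\frac12,1]$. By scaling, and since $s>\frac12$,
\[
\big\||t|^s\hat F\big\|_2\le C\sum_{m>2j}(2^{m/2})^{1/2-s}\le Cr^{1/2-s}.
\]
As $|1-\hat\eta(t/d)|\le C|t/d|^s$, Plancherel's theorem gives
$\|F-F_d\|_2\le Cd^{-s}r^{1/2-s}$. The set
$E_d=\{x:d\le\operatorname{dist}(x,Q)<2d\}$ has measure $2d$, so the two
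lemmas yield
\begin{align*}
\int_{E_d}|T_Fh|\,dx
&\le(2d)^{1/2}\|T_{F-F_d}h\|_2+2d\,\sup_{E_d}|T_{F_d}h|\\
&\le C\big((rd)^{1/2-s}+de^{-\gamma d}\big)\|h\|_1 .
\end{align*}
The sets $E_d$ with $d=2^{l-j}$, $l\ge0$, cover $\R\setminus3Q$. Consequently
\[
\int_{\R\setminus3Q}|T_Fh|\,dx
\le C\Big(\sum_{l\ge0}2^{l(1/2-s)}+\sum_{l\in\Z}2^le^{-\gamma2^l}\Big)\|h\|_1
\le C\|h\|_1 ,
\]
which proves \eqref{high}.

Lemma~\ref{CZ} now gives \eqref{weak}. The $L^p$ bounds follow by
interpolation and duality, as in Theorem~\ref{T1}. \qed

\end{document}
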